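\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\CC}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\p}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\newtheorem*{csc}{Theorem 1.1$'$}
\numberwithin{equation}{section}

\begin{document}

\title[The Cheng--Yau conjecture on singular domains]{Continuation of Boundaries and the Cheng--Yau Conjecture on Singular Pseudoconvex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a semialgebraic pseudoconvex domain in $\CC^n$, $n\ge2$, with one strongly pseudoconvex boundary point has an Einstein Bergman metric if and only if it is the unit ball up to complex hypersurfaces. The domain may be unbounded, and its boundary may have arbitrary singularities. We also extend the theorem of Hsiao--Huang--Li on bounded real analytic pseudoconvex domains to finite intersections of such domains, with no transversality assumption. The main step is a continuation theorem: on a semianalytic Bergman--Einstein pseudoconvex domain, a strongly pseudoconvex face cannot end at an edge. Its proof uses the singularities of the Bergman kernel outside the domain and a second variation formula for the Bergman invariant.
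\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Bergman metric of the unit ball $\BB\subset\CC^n$ is K\"ahler--Einstein. Cheng \cite{C79} conjectured that this characterizes the ball among smoothly bounded strongly pseudoconvex domains. Yau \cite{Yau82} asked whether a bounded pseudoconvex domain with a complete Einstein Bergman metric must be homogeneous. For smoothly bounded pseudoconvex domains the expected answer is again the ball, and this statement is called the Cheng--Yau conjecture.

Cheng's conjecture was proved by Fu--Wong \cite{FW97} and Nemirovski--Shafikov \cite{NS06} for $n=2$, and by Huang--Xiao \cite{HX21} in general. Savale--Xiao \cite{SX} treated domains of finite type in $\CC^2$. Hsiao--Huang--Li \cite{HHL} settled the case of real analytic boundary in every dimension, and Hsiao--Huang--Li--Shao \cite{HHLS} have now settled the smooth case. These theorems require the whole boundary to be compact and smooth, whereas Yau's problem has no regularity hypothesis. A counterexample to that problem has been proposed by Bakkacha, but it has no strongly pseudoconvex boundary point; see \cite[\S1.1]{HHLS}. This suggests the following question.

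\begin{question}
Is a Bergman--Einstein pseudoconvex domain with one strongly pseudoconvex boundary point always the ball, up to negligible sets?
\end{question}

Throughout, $n\ge2$. At a \emph{strongly pseudoconvex boundary point} we require $\Omega$ to be locally one side of a $C^\infty$ hypersurface. We write $K_\Omega$ for the Bergman kernel and put $\Omega^*=\{z\in\Omega:K_\Omega(z,z)>0\}$, so that $\Omega^*=\Omega$ when $\Omega$ is bounded. The domain is \emph{Bergman--Einstein} if its Bergman metric is Einstein on the open set where it is defined. Recall that a set is \emph{semialgebraic} if it is described by finitely many real polynomial equations and inequalities. It is \emph{semianalytic} if it is so described, near each point of $\CC^n$, by real analytic functions.

Our first main result answers the Question for all semialgebraic domains and for a class of semianalytic ones.

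\begin{theorem}\label{main}
Let $\Omega\subset\CC^n$ be a possibly unbounded pseudoconvex domain with a strongly pseudoconvex boundary point $p$. Assume that either
\begin{enumerate}
\item[(a)] $\Omega$ is semialgebraic; or
\item[(b)] $\Omega$ is semianalytic, and the germ of $\p\Omega$ at $p$ lies in a compact nonsingular real analytic hypersurface of $\CC^n$.
\end{enumerate}
Then $\Omega$ is Bergman--Einstein if and only if $\Omega^*$ is biholomorphic to $\BB\sm E$, where $E$ is a possibly empty complex analytic hypersurface of $\BB$.
\end{theorem}

Combining this with a theorem of Ebenfelt--Ganguly \cite{EG} (see also Li--Liu \cite{LL}), we can weaken the curvature hypothesis.

\begin{csc}
Theorem \ref{main} remains true if the Einstein condition is replaced by constancy of the scalar curvature, or by extremality in the sense of Calabi.
\end{csc}

\begin{corollary}\label{cor}
\textup{(1)} A semialgebraic pseudoconvex domain with a strongly pseudoconvex boundary point has a complete Einstein Bergman metric if and only if it is biholomorphic to $\BB$.

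\textup{(2)} A connected component of a finite intersection of bounded pseudoconvex domains with real analytic boundary is Bergman--Einstein if and only if it is biholomorphic to $\BB$.
\end{corollary}

For a single domain, part (2) is the main theorem of \cite{HHL}, which we use in case (b). The polydisc shows that the point $p$ is needed in Theorem \ref{main}. The set $E$ is needed as well. The bounded domain $\{|z_1|^4+|z_2|^2<|z_1|^2\}$ has just one singular boundary point, and $(z_1,z_2/z_1)$ maps it onto the ball minus a line. The domain $\{|z_1|^2(1+|z_2|^2)<1\}$ shows that $\Omega^*$ can differ from $\Omega$.

The closest earlier result for singular boundaries is due to Huang--James--Li \cite{HJL}, who ruled out non-smooth strongly pseudoconvex polyhedral points. For unbounded domains, \cite{HHL} ruled out weakly pseudoconvex $h$-extendible points, and Yuan \cite{Yuan} characterized the ball among smooth Reinhardt domains with a complete Einstein Bergman metric. In Theorem \ref{main}, faces may be Levi degenerate or tangent to any order, and nothing is assumed about the type of the singularities, including those at infinity. We do not answer the Question for arbitrary boundaries, or even for all semianalytic ones. Theorem \ref{main} neither contains nor follows from the smooth theorem of \cite{HHLS}.

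Our second main result says that the boundary of a Bergman--Einstein domain obeys a principle of analytic continuation.

\begin{theorem}\label{cont}
Let $\Omega\subset\CC^n$ be a possibly unbounded Bergman--Einstein pseudoconvex domain. Let $M$ be a connected, immersed, strongly pseudoconvex real analytic hypersurface that contains the germ of $\p\Omega$ at a strongly pseudoconvex boundary point. Assume that $\Omega$ is semianalytic near each point of $M$. Let $M^*$ be the set of $q\in M$ having a neighborhood $U$ in which the pseudoconvex side of $M$ is a connected component of $\Omega\cap U$. Then $M\sm M^*$ is semianalytic of dimension at most $2n-3$. In particular, $M\subset\p\Omega$.
\end{theorem}

Scaling does not detect an edge whose two faces are tangent to order greater than two. Such edges are handled by our third main result, which has no curvature hypothesis. Put
\[
J_\Omega=\frac{\det(\p_j\ov\p_k\log K_\Omega)}{K_\Omega},\qquad c_n=J_\BB=\frac{(n+1)^n\pi^n}{n!}.
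\]
For $(z,w)\in\CC^{n-1}\times\CC$ we use the Cayley transform
\begin{equation}\label{cayley}
\zeta=(\zeta',\zeta_n)=\Bigl(\frac{2z}{1+w},\frac{1-w}{1+w}\Bigr),\qquad \sigma=|1+\zeta_n|,
\end{equation}
for which $1-|\zeta|^2=\sigma^2(\re w-|z|^2)$. The sphere $S=\p\BB$ carries its invariant probability measure, and $h_{pq}$ denotes the spherical harmonic component of bidegree $(p,q)$ of $h\in L^2(S)$.

\begin{theorem}\label{var}
Let $\Omega\subset\CC^n$ be pseudoconvex. Suppose that, in holomorphic coordinates on a neighborhood $U$ of a boundary point $0$, the set
\[
D=\{(z,w)\in U:\re w>|z|^2+f(z,\im w)\}
\]
is a connected component of $\Omega\cap U$. Assume that $f\in C^1$ and that, for some real $k$ with $2<k\le n+3$, the functions $f_\lambda(z,t)=\lambda^{-k}f(\lambda z,\lambda^2t)$ converge in $C^1_{\rm loc}$ to $f_0$ as $\lambda\to0^+$. Regard $h=\sigma^2f_0$ as a function on $S$. Then
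\[
\log\frac{J_\Omega(0,\lambda^2)}{c_n}=-\frac{n(n+1)}2\,\lambda^{2k-4}\sum_{p,q\ge2}\|h_{pq}\|^2+o(\lambda^{2k-4}).
\]
\end{theorem}

For smooth boundaries and $k=4$, this corresponds to the expansion of $J_\Omega$ due to Christoffers and Martin, which is recalled in the appendix of \cite{HHL}.

Section 2 contains the localization results, and Section 3 excludes three families of models. Theorems \ref{var} and \ref{cont} are proved in Sections 4 and 5. The global argument is in Section 6. We use the basic properties of semianalytic sets \cite{BM} without comment.

\section{Localization of Bergman kernels under scaling}

For a kernel $K(z,w)$, holomorphic in $z$ and $\ov w$, put
\[
\mathcal M(K)=\det\begin{pmatrix}K&K_{\ov w_k}\\ K_{z_j}&K_{z_j\ov w_k}\end{pmatrix}=K^{n+1}\det\bigl((\log K)_{z_j\ov w_k}\bigr).
\]
We start from the following result.

\begin{theorem}[{\cite[Theorem 2.9 and Lemma 3.2]{HHL}}]\label{hhl}
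Let $\Omega$ be a possibly unbounded Bergman--Einstein pseudoconvex domain with a strongly pseudoconvex boundary point. Then $K=K_\Omega$ satisfies
\begin{equation}\label{E}
\mathcal M(K)=c_nK^{n+2},
\end{equation}
and $\p\Omega$ is locally CR equivalent to $S$ at every strongly pseudoconvex boundary point.
\end{theorem}

If a connected strongly pseudoconvex real analytic hypersurface is spherical near one point, then it is locally biholomorphic to $S$ at every point \cite{CM}.

We regard elements of the Bergman space $A^2$ as $(n,0)$-forms, so that norms do not depend on coordinates. The weight in the next lemma, and its use in Lemma \ref{scale}, are adapted from \cite[Lemma 7]{HHLS}.

\begin{lemma}\label{cut}
Let $\Omega$ be pseudoconvex and let $G\subset\Omega$ be open. Let $s\le1$ be a pluriharmonic function on $G$ such that $\{s\ge-2\}$ is closed in $\Omega$. For each $u\in A^2(G)$ there is $g\in A^2(\Omega)$ with
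\begin{equation}\label{cut1}
\|g-1_Gu\|_\Omega^2\le C_0\int_{\{s<-1/2\}}|u|^2,
\end{equation}
where $C_0$ is an absolute constant. Moreover, the norms of the functional $\ell=\langle\,\cdot\,,u\rangle_G$ on $A^2(G)$ and on $A^2(\Omega)$ satisfy
\begin{equation}\label{cut2}
0\le\|\ell\|_G^2-\|\ell\|_\Omega^2\le C_0\int_{\{s<-1/2\}}|u|^2.
\end{equation}
\end{lemma}

\begin{proof}
Fix a smooth function $\chi$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[-1/2,\infty)$. Fix a smooth convex function $\eta$ that vanishes on $(-\infty,-2]$ and satisfies $\eta''\ge(\chi')^2$. Extended by zero, $\eta(s)$ is smooth, bounded and plurisubharmonic on $\Omega$, and
\[
i\p\chi(s)\wedge\ov\p\chi(s)\le i\p\ov\p\eta(s).
\]
H\"ormander's estimate, in the form of \cite[Th\'eor\`eme 4.1]{De}, gives $b$ with $\ov\p b=\ov\p(\chi(s)u)$ and $\|b\|^2\le C\int_{\{s<-1/2\}}|u|^2$. Then $g=\chi(s)u-b$ satisfies \eqref{cut1}.

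The first inequality in \eqref{cut2} holds because restriction decreases norms. The second follows from
\[
\|\ell\|^2_\Omega\ge2\re\ell(g)-\|g\|_\Omega^2=\|u\|_G^2-\|g-1_Gu\|_\Omega^2.\qedhere
\]
\end{proof}

Write $z=(z_1,z'')\in\CC\times\CC^{n-2}$. We shall meet the limit domains
\begin{align*}
D_a&=\{\re w>|z_1|^{2a}+|z''|^2\},&&0<a<\infty,\\
T_c&=\{\re w>\psi_c(\re z_1)+|z''|^2\},&&0\le c\le\infty.
\end{align*}
Here $\psi_c(x)=x^2$ for $x>0$ and $\psi_c(x)=cx^2$ for $x\le0$, with the convention $\psi_\infty(x)=+\infty$ for $x\le0$.

\begin{lemma}\label{scale}
Let $\mathcal D$ be $D_a$ or $T_c$, and let $\Omega$ be pseudoconvex. Let $\Psi_j:G_j\to\Omega$ be holomorphic embeddings of open sets $G_j\subset\CC^n$. Assume that, for every compact $Q\subset\CC^n$ and all large $j$:
\begin{enumerate}
\item $\Psi_j(G_j\cap Q)$ is closed in $\Omega$;
\item $Q\subset G_j$ if $Q\subset\mathcal D\sm\{z_1=0\}$;
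\item $Q\cap G_j=\emptyset$ if $Q\cap\ov{\mathcal D}=\emptyset$.
\end{enumerate}
If $K_\Omega$ satisfies \eqref{E}, then so does $K_{\mathcal D}$.
\end{lemma}

\begin{proof}
Put $K_j=\Psi_j^*K_\Omega$ and $\mathcal D'=\mathcal D\sm\{z_1=0\}$, and fix $o\in\mathcal D'$. By (2) and monotonicity, the $K_j$ are locally bounded on $\mathcal D'\times\mathcal D'$, and
\[
\limsup K_j(o,o)\le K_{\mathcal D'}(o,o)=K_{\mathcal D}(o,o).
\]

There are affine maps $\theta_t$, tending to the identity as $t\to0^+$, with $\theta_t(\ov{\mathcal D})\subset\mathcal D$. For $T_\infty$ take $(z_1+t,z'',w+2tz_1+t^2+t)$, and otherwise take $(z,w+t)$. Let $u\in A^2(\theta_t^{-1}\mathcal D)$ be a unit vector that maximizes $|u(o)|$. Put $P=1+w$ for $D_a$, and $P=(1+w)(2+w-2z_1)$ for $T_c$. On $\ov{\mathcal D}$ we have $|P|\ge1$, and $|P|\to\infty$ at infinity.

Given $A>0$, let $s=-A^{-1}\log|P|$, and choose $R$ so that $s<-3$ on the part of $\ov{\mathcal D}$ outside $(R-1)\BB$. By (1) and (3), Lemma \ref{cut} applies to $u$ on $\Psi_j(G_j\cap R\BB)$ for large $j$. The right side of \eqref{cut1} is at most $C_0\int_{\{|P|>e^{A/2}\}}|u|^2$, which tends to zero as $A\to\infty$. With the mean value inequality at $o$, this gives $\liminf K_j(o,o)\ge|u(o)|^2$.

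Letting $t\to0$, we obtain $K_j\to K_{\mathcal D}$ on the diagonal of $\mathcal D'$. By Montel's theorem the kernels converge with all derivatives, so \eqref{E} passes to the limit.
\end{proof}

\section{Bergman--Einstein metrics on model domains}

\subsection{Egg domains}
For integral $a$ the following lemma is in \cite[\S6]{HHL}. We also need fractional exponents.

\begin{lemma}\label{egg}
If $K_{D_a}$ satisfies \eqref{E}, then $a=1$.
\end{lemma}

\begin{proof}
The domain $D_a$ is biholomorphic to $\{|\zeta_1|^{2a}+\sum_{j\ge2}|\zeta_j|^2<1\}$. Rescale the coordinates separately so that the volume $V$ equals that of $\BB$ and all the integrals $\int|\zeta_j|^2$ have a common value $m$. Since monomials are orthogonal, $J(0)=V^{n+1}/m^n$. Among sets of volume $V$, the ball is the only minimizer of $\int|\zeta|^2=nm$, up to null sets. Hence $J(0)=c_n$ forces the rescaled domain to be $\BB$, and so $a=1$.
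\end{proof}

\subsection{Edges}
For these models the obstruction lies outside the domain.

\begin{lemma}\label{tube}
If $K_{T_c}$ satisfies \eqref{E}, then $c=1$.
\end{lemma}

\begin{proof}
Put $x=\re z_1$ and $s=\re w-|z''|^2$. The Fourier transform in $(\im z_1,\im w)$ and the Fock kernel in $z''$ give the usual formula on the diagonal:
\[
K_{T_c}=C_n\int_0^\infty\!\!\int_{\mathbb R}\tau^n\,\frac{e^{\sqrt\tau\,\eta x-\tau s}}{L_c(\eta)}\,d\eta\,d\tau,\qquad
L_c(\eta)=\int_{\mathbb R}e^{\eta u-\psi_c(u)}du,
\]
where $1/\infty=0$. In particular, $L_1=\sqrt\pi e^{\eta^2/4}$ and $K_{T_1}=C(s-x^2)^{-n-1}$.

Suppose $c\ne1$, and put $m=1/L_c-1/L_1$. As $\eta\to+\infty$,
\[
L_1-L_c=\int_0^\infty e^{-\eta u}\bigl(e^{-u^2}-e^{-cu^2}\bigr)du\sim
\begin{cases}2(c-1)\eta^{-3},&c<\infty,\\ \eta^{-1},&c=\infty.\end{cases}
\]
Thus $m\sim\kappa\eta^{-\nu}e^{-\eta^2/2}$ with $\kappa\ne0$ and $\nu\in\{1,3\}$. Also $|m|\le C(1+|\eta|)$ on $\mathbb R$. Hence $I(t)=\int e^{t\eta}m(\eta)\,d\eta$ is $O(t^{-2})$ as $t\to0^+$, and $I(t)\sim\kappa\sqrt{2\pi}\,t^{-\nu}e^{t^2/2}$ as $t\to\infty$. The same upper bounds hold with $|m|$ in place of $m$. Therefore
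\[
\varphi:=K_{T_c}-K_{T_1}=C_n\int_0^\infty\tau^ne^{-\tau s}I(\sqrt\tau x)\,d\tau
\]
is real analytic on the connected region $\{x>0,\ s>x^2/2\}$, which reaches beyond $\p T_c$. Clearing the powers of $s-x^2$, we see that $K=K_{T_1}+\varphi$ satisfies \eqref{E} at all points of this region with $s\ne x^2$.

Put $d=s/x^2-1/2$. By homogeneity, $K=x^{-2n-2}H(d)$. The kernel $K_{T_1}$ is regular at $d=0$. So the Laplace integral for $\varphi$ shows that, as $d\to0^+$,
\[
H(d)\sim\kappa'd^{-\beta},\qquad \kappa'\ne0,\quad \beta=n+1-\nu/2>0,
\]
with the differentiated asymptotics for $H'$ and $H''$. It follows that $(\log|H|)'\sim-\beta/d$ and $(\log|H|)''\sim\beta/d^2$. The hypersurface $\{d=0\}$ is Levi nondegenerate. Hence, for $x=1$, the determinant of the complex Hessian of $\log|K|$ is asymptotic to a nonzero multiple of $d^{-n-1}$. By \eqref{E} this determinant equals $c_nK$. This is impossible, since $\beta<n+1$.
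\end{proof}

\subsection{Finite quotients}
For a finite group $\Gamma\subset U(n)$, the Bergman kernel of $\BB/\Gamma$ pulls back to
\[
K_\Gamma(z,w)=\frac{n!}{\pi^n}\sum_{\gamma\in\Gamma}\frac{\det\gamma}{(1-\langle\gamma z,w\rangle)^{n+1}}.
\]
The Einstein condition for these kernels is studied in \cite{EXX,GSi,GSa}. Our groups may have fixed points on $S$, so we give a proof that covers all finite groups.

\begin{lemma}\label{quot}
If $K_\Gamma$ satisfies \eqref{E}, then $\Gamma$ is trivial.
\end{lemma}

\begin{proof}
Put $N=n+1$ and identify $\gamma$ with $\operatorname{diag}(1,\gamma)\in U(N)$. For a column vector $Z$ and a row vector $\Xi$ in $\CC^N$, let $q_\gamma=\Xi\gamma Z$ and $q=\Xi Z$. At $Z=(1,z)$ and $\Xi=(1,-\ov w)$, the function $K=\sum_\gamma(\det\gamma)\,q_\gamma^{-N}$ equals $\pi^nK_\Gamma/n!$. By Euler's relations, \eqref{E} is equivalent to
\begin{equation}\label{hom}
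\det(\p_{Z_a}\p_{\Xi_b}K)=(-N)^{N+1}K^{N+1}.
\end{equation}
This equation is invariant under $(Z,\Xi)\mapsto(e^{-tX}Z,\Xi e^{tX})$ for every matrix $X$.

Suppose that $g\in\Gamma$ is not the identity, and take for $X$ a generic Hermitian matrix commuting with $g$. A unitary block triangular matrix is block diagonal. So, unless $\gamma$ commutes with $X$, the transform of $q_\gamma$ tends to infinity as $t\to\infty$, locally uniformly off a hypersurface. Passing to the limit, we may assume that every $\gamma\in\Gamma$ is scalar on each eigenspace of $g$. Let $1=\lambda_0,\dots,\lambda_l$ be the distinct eigenvalues of $g$, and let $q=x_0+\dots+x_l$ be the corresponding decomposition. Every $q_\gamma$ is now a linear form in the independent variables $x_0,\dots,x_l$.

\emph{Case $l\ge2$.} Write $K=q^{-N}+\varphi$ and $\Box=\sum_a\p_{Z_a}\p_{\Xi_a}$. The matrix $(\p_{Z_a}\p_{\Xi_b}q^{-N})$ and its inverse are
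\[
-Nq^{-N-1}\Bigl(\delta_{ab}-(N+1)\frac{\Xi_aZ_b}q\Bigr),\qquad
-\frac{q^{N+1}}N\Bigl(\delta_{ab}-\frac{N+1}N\,\frac{\Xi_aZ_b}q\Bigr).
\]
Near a generic point of $\{q=0\}$, equation \eqref{hom} therefore reads
\[
1+(N+1)q^N\varphi-N^{-1}q^{N+1}\Box\varphi=1+(N+1)q^N\varphi+O(q^{2N}).
\]
Hence $\Box\varphi=0$ on $\{q=0\}$. On the other hand,
\[
\Box q_\gamma^{-N}=N(N+1)\,q_{\gamma^2}\,q_\gamma^{-N-2}-N(\tr\gamma)\,q_\gamma^{-N-1}.
\]
The forms $q,q_g,q_{g^2}$ are linearly independent. If $\gamma\ne1$ and $q_\gamma=\alpha q_g+\beta q$, then the map $\lambda\mapsto\alpha\lambda+\beta$ fixes $1$ and sends three points of the unit circle to the unit circle. It is then the identity, and $\gamma=g$. So on $\{q=0\}$ no other term cancels the pole of $\Box q_g^{-N}$, a contradiction.

\emph{Case $l=1$.} Now $\Gamma$ is cyclic of some order $r\ge2$, and
\[
K=x_0^{-N}\kappa(-x_1/x_0),\qquad \kappa(x)=\sum_{\lambda^r=1}\lambda^d(1-\lambda x)^{-N},
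\]
where $d$ is the multiplicity of $\lambda_1$. The rational function $\kappa$ has $rN$ poles, counted with multiplicity. Its power series show that it vanishes to order at most $r-1$ at $0$ and at most $N+r-1$ at $\infty$. Since $N\ge3$, it has a zero $x_*\in\CC\sm\{0\}$, of order $m$ say.

The bilinear form $b=x_1+x_*x_0$ is nondegenerate, so $\mathcal M(b)$ is a nonzero constant in affine coordinates. Near a generic point of $\{b=0\}$ we can write $K=(ub)^m$ with $u\ne0$. Then
\[
\mathcal M(K)=m^n(ub)^{(m-1)N}\mathcal M(ub),\qquad \mathcal M(ub)=u^N\mathcal M(b)\quad\text{on }\{b=0\}.
\]
So $\mathcal M(K)$ vanishes there to order $(m-1)N$, while $K^{n+2}$ vanishes to order $m(N+1)$. This contradicts \eqref{E}.
\end{proof}

\section{Second variation of the Bergman invariant}

\begin{proof}[Proof of Theorem \ref{var}]
We proceed in five steps.

\emph{Step 1. Passage to the ball.}
Put $\nu=|z|+|t|^{1/2}$. Near $0$, the hypothesis gives
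\begin{equation}\label{fb}
|f|\le C\nu^k,\qquad|\nabla_zf|\le C\nu^{k-1},\qquad|\p_tf|\le C\nu^{k-2}.
\end{equation}
The same bounds hold for $f_\lambda$. Shrink $U$ so that $2\re w>|z|^2-|\im w|$ on $D$. Then $|z|^2\le3|w|$ and $|\arg w|<2\pi/3$ on $D$, and $D$ is still open and closed in $\Omega\cap U$.

Let $\zeta$ be the Cayley transform \eqref{cayley} of $(z/\lambda,w/\lambda^2)$, so that $(0,\lambda^2)$ becomes $\zeta=0$. Normalize the volume in $\zeta$ so that $\BB$ has volume one. Put
\[
\eps=\lambda^{k-2},\qquad\delta=C_1\lambda^2,\qquad\rho=1-|\zeta|^2,\qquad h_\lambda=\sigma^2f_\lambda.
\]
For $C_1$ large and $\lambda$ small, the set
\[
G=D\cap\{\sigma>\delta\}=\{\zeta\in U:\ \rho>\eps h_\lambda,\ \sigma>\delta\}
\]
is relatively compact in $U$. The sets $G$ and $\BB$ lie in a fixed bounded region $W$ on which
\[
|\zeta'|^2+|\rho|\le C\sigma,\qquad|\arg(1+\zeta_n)|<2\pi/3.
\]
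The volume of $W\cap\{\sigma<t\}$ is $O(t^{n+1})$. Since $k\le n+3$, we have $\delta^{n+1}=O(\eps^2)$. By \eqref{fb}, on $G$,
\begin{equation}\label{hb}
|h_\lambda|\le C\sigma^{2-k/2},\qquad\Bigl|\sum_j\ov\zeta_j\frac{\p h_\lambda}{\p\ov\zeta_j}\Bigr|\le C\sigma^{1-k/2}.
\end{equation}
The limit $h=\sigma^2f_0$ satisfies the same bounds on $\ov\BB\cap\{\sigma>0\}$. In particular, $h\in L^2(S)$.

For every holomorphic affine function $e$ we have
\begin{equation}\label{vol}
\begin{gathered}
\|e\|_\BB^2-\|e\|_G^2=n\eps\int_Sh|e|^2+o(\eps),\\
\int_G\rho-\int_\BB\rho=-\frac n2\eps^2\|h\|^2+o(\eps^2).
\end{gathered}
\end{equation}
Away from $\sigma=0$ this follows in polar coordinates. To control the rest, consider the part of the symmetric difference of $G$ and $\BB$ where $t\le\sigma\le2t$, with $t\ge\delta$. There $|\rho|\le C\eps t^{2-k/2}$, and this part has volume at most $C\eps t^{n+2-k/2}$. The resulting dyadic sums converge because $k<n+4$. The part where $\sigma\le\delta$ contributes $O(\delta^{n+1})$ and $O(\delta^{n+2})$, respectively.

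\emph{Step 2. The reproducing elements.}
For $e$ affine and $g$ holomorphic near $0$, let $\ell_e(g)=\int_\BB g_1\ov e$, where $g_1$ is the Taylor polynomial of $g$ of degree one. Put $\mathcal Nu=\sum_j\p(\ov\zeta_ju)/\p\ov\zeta_j$. For $e$ homogeneous of degree $d\in\{0,1\}$, define $y_e$ on $\CC^n\sm\{0\}$ by
\[
\rho\,y_e=\ov e\,\frac{1-|\zeta|^{-2(n+d)}}{n+d},
\]
and extend additively to all affine $e$. Then $y_e$ is smooth, $\mathcal N(\rho y_e)=\ov e$, and $y_e=-\ov e+O(|\rho|)$ away from the origin.

Choose a smooth function $\chi_0$ that vanishes near $0$ and equals $1$ for $|\zeta|\ge1/2$. Let $\chi$ be a fixed smooth function of $\sigma/\delta$, equal to $1$ for $\sigma\le2\delta$ and to $0$ for $\sigma\ge3\delta$. Put
\[
\Theta=\chi\rho+(1-\chi)\eps\chi_0h_\lambda,\qquad \psi_e=\ov{\mathcal N(\Theta y_e)}.
\]
The function $(\rho-\Theta)y_e$ is Lipschitz away from $0$ and vanishes on $\p G$. So when we integrate $g\,\mathcal N((\rho-\Theta)y_e)$ by parts, for $g\in A^2(G)$, only a term at the origin remains. This term depends only on $g_1$ and is the same as for the ball. Thus $\langle g,e-\psi_e\rangle_G=\ell_e(g)$.

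Let $P_G$ be the Bergman projection of $G$, and put $r_e=P_G\psi_e$. We have shown that $e-r_e$ represents $\ell_e$ on $A^2(G)$. Since $\langle e,e-r_e\rangle_G=\|e\|_\BB^2$, it follows that
\begin{equation}\label{form}
\mathcal E(e):=\|\ell_e\|_\Omega^2-\|e\|_\BB^2=\|e\|_\BB^2-\|e\|_G^2+\|r_e\|_G^2-\mathcal R(e),
\end{equation}
where $\mathcal R(e)=\|\ell_e\|_G^2-\|\ell_e\|_\Omega^2\ge0$. All these terms are Hermitian forms in $e$.

\emph{Step 3. Estimates.}
Put $e'=1+\zeta_n$, and let $\mathcal V$ be the span of $\zeta_1,\dots,\zeta_{n-1},e'$. Where $\chi\ne0$ in $G$, the quantity $\eps\sigma^{1-k/2}$ is comparable to $1$. So \eqref{hb} gives
\begin{equation}\label{psib}
|\psi_1|\le C\eps\sigma^{1-k/2},\qquad|\psi_e|\le C_e\,\eps\sigma^{(3-k)/2}\quad(e\in\mathcal V).
\end{equation}
Let $\|\cdot\|_\pm$ denote the $L^2$ norms with weights $\sigma^{\pm1/2}$. The function $m=(1+\zeta_n)^{-1/2}$ is bounded and holomorphic on $G$, and $\re m\ge|m|/2$. Therefore
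\[
\tfrac12\|P_Gu\|_-^2\le|\langle mP_Gu,P_Gu\rangle|=|\langle mP_Gu,u\rangle|\le\|P_Gu\|_-\|u\|_-.
\]
So $P_G$ has norm at most $2$ with respect to $\|\cdot\|_-$. The same holds for $P_\BB$, as one sees by using $(1+\eta+\zeta_n)^{-1/2}$ and letting $\eta\to0^+$. By \eqref{psib},
\[
\|r_1\|_G^2=O(\eps^2|\log\lambda|),\qquad\|r_e\|_-=O(\eps)\quad(e\in\mathcal V).
\]
Now apply \eqref{cut2} with $u=e-r_e$ and $s=-6\sqrt\delta\,\re m$. We have $s\le-3$ where $\sigma=\delta$, and $\sigma<144\delta$ where $s<-1/2$. We obtain
\begin{equation}\label{Rb}
\mathcal R(1)=O(\eps^2|\log\lambda|),\qquad\mathcal R(e)=O(\lambda\eps^2)\quad(e\in\mathcal V).
\end{equation}

For a Hermitian form $H$ on affine functions, put
\begin{equation}\label{sharp}
H^\sharp=\sum_{j=1}^nH(\zeta_j)-H(1)=\sum_{j<n}H(\zeta_j)+H(e')-2\re H(e',1).
\end{equation}
Each term on the right has at least one argument in $\mathcal V$. Hence \eqref{Rb} and the Cauchy--Schwarz inequality give $\mathcal R^\sharp=o(\eps^2)$.

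\emph{Step 4. The quadratic term.}
Put $\mathcal Q(e)=\|r_e\|_G^2$. We claim that
\begin{equation}\label{Q}
\lim_{\lambda\to0}\eps^{-2}\mathcal Q^\sharp=n\sum_{p\ge0}\bigl(\|h_{p0}\|^2+\|h_{p1}\|^2\bigr).
\end{equation}
Extend functions on $G$ and on $\BB$ by zero to $W$. By \eqref{psib} and dominated convergence, $\psi_e/\eps$ converges in $\|\cdot\|_+$ to $\psi_e^0=1_\BB\ov{\mathcal N(\chi_0hy_e)}$. For $e\in\mathcal V$, the functions $r_e/\eps$ are bounded in $\|\cdot\|_-$. Any weak limit belongs to $A^2(\BB)$, and testing against polynomials shows that it is $P_\BB\psi_e^0$. Thus, for $e\in\mathcal V$ and any affine $\tilde e$,
\[
\eps^{-2}\langle r_e,r_{\tilde e}\rangle=\eps^{-2}\langle r_e,\psi_{\tilde e}\rangle\longrightarrow\langle P_\BB\psi_e^0,\psi^0_{\tilde e}\rangle.
\]
By \eqref{sharp}, the limit in \eqref{Q} exists and is a quadratic expression in $h$.

Multiply $h$ by a cutoff function of $\sigma/\eta$ that vanishes near $\sigma=0$. This preserves \eqref{hb}, uniformly in $\eta$. By the weighted bound for $P_\BB$, both this quadratic expression and the right side of \eqref{Q} converge as $\eta\to0$. So we may assume that $h$ vanishes near $\sigma=0$. Then every $\psi_e^0$ lies in $L^2(\BB)$.

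For a holomorphic polynomial $g$, Stokes' theorem gives $\langle g,\psi_e^0\rangle_\BB=-n\langle g,he\rangle_S$. Let $\Pi_p$ be the projection of $L^2(S)$ onto the homogeneous holomorphic polynomials of degree $p$. These polynomials satisfy $\|g\|_\BB^2=\frac n{n+p}\|g\|_S^2$. Hence
\[
\|P_\BB\psi_e^0\|^2=n\sum_p(n+p)\|\Pi_p(he)\|^2.
\]
Write $h_{p1}=\sum_i\ov\zeta_iV_i$, with $V_i$ holomorphic of degree $p$ and $\sum_i\p_iV_i=0$. For $g$ holomorphic of degree $p+1$, we have $\Pi_p(\ov\zeta_ig)=\p_ig/(n+p)$. It follows that
\[
\Pi_p(h\zeta_j)=h_{p-1,0}\,\zeta_j+\frac{V_j}{n+p},\qquad
\sum_j\|\Pi_p(h\zeta_j)\|^2=\|h_{p-1,0}\|^2+\frac{\|h_{p1}\|^2}{n+p},
\]
where $h_{-1,0}=0$. The second identity comes from pairing the first with $h\zeta_j$. Since $\Pi_ph=h_{p0}$, summing over $p$ gives \eqref{Q}.

\emph{Step 5. Expansion of $J_\Omega$.}
Regard $\mathcal E$ as a matrix in the basis $1,\sqrt{n+1}\,\zeta_1,\dots,\sqrt{n+1}\,\zeta_n$, which is orthonormal on $\BB$. Since $J_\Omega=\mathcal M(K_\Omega)/K_\Omega^{n+2}$, at $\zeta=0$ we have
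\[
J_\Omega/c_n=\det(I+\mathcal E)\,(1+\mathcal E(1))^{-n-2}.
\]
By \eqref{vol}, \eqref{form} and Step 3, $\mathcal E(e)=n\eps\int_Sh|e|^2+o(\eps)$. Therefore
\begin{equation}\label{logJ}
\log(J_\Omega/c_n)=(n+1)\mathcal E^\sharp-\tfrac12\bigl(\tr\mathcal E^2-(n+2)\mathcal E(1)^2\bigr)+O(\eps^3).
\end{equation}
Up to $o(\eps^2)$, the expression in parentheses equals
\[
n^2\eps^2\int_S\int_Sh(\zeta)h(\xi)\bigl(|1+(n+1)\langle\zeta,\xi\rangle|^2-n-2\bigr)=n(n+1)\eps^2\sum_{p,q\le1}\|h_{pq}\|^2.
\]
Here we used that the kernel $\langle\zeta,\xi\rangle$ has eigenvalue $1/n$ in bidegree $(1,0)$, and that $|\langle\zeta,\xi\rangle|^2$ has eigenvalues $1/n$ and $1/(n(n+1))$ in bidegrees $(0,0)$ and $(1,1)$.

Also $\mathcal E^\sharp=\int_G\rho-\int_\BB\rho+\mathcal Q^\sharp-\mathcal R^\sharp$. Inserting \eqref{vol} and \eqref{Q} in \eqref{logJ}, we find
\[
\log\frac{J_\Omega}{c_n}=-\frac{n(n+1)}2\eps^2\Bigl(\|h\|^2-2\sum_{p\ge0,\,q\le1}\|h_{pq}\|^2+\sum_{p,q\le1}\|h_{pq}\|^2\Bigr)+o(\eps^2).
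\]
Since $h$ is real, $\|h_{pq}\|=\|h_{qp}\|$, and the bracket equals $\sum_{p,q\ge2}\|h_{pq}\|^2$.
\end{proof}

\begin{corollary}\label{flat}
In Theorem \ref{var}, assume that $K_\Omega$ satisfies \eqref{E} and that $f_0$ vanishes on a nonempty open set. Then $f_0\equiv0$.
\end{corollary}

\begin{proof}
By Theorem \ref{var}, $h_{pq}=0$ for all $p,q\ge2$. Convolving with an approximate identity on $U(n)$, we reduce to the case where $h$ is smooth. Then $h=\re\langle V,\zeta\rangle$ on $S$, where $V$ is a holomorphic vector field on $\BB$, smooth up to $S$. On the open set where $h=0$, the real part of $V$ is an infinitesimal CR automorphism of $S$. So $V$ agrees there with an element of $\mathfrak{su}(n,1)$ \cite{CM}. By boundary uniqueness they agree everywhere, and $h\equiv0$.
\end{proof}

\section{Continuation of strongly pseudoconvex faces}

Theorem \ref{var} covers contact of order at most five in every dimension. Contact of higher order is excluded by sphericity alone. The cubic equation in the next proof is classical; for $n=2$ it is also used in \cite[Lemma 9]{HHLS}.

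\begin{lemma}\label{five}
Let $\Sigma=\{\re w=|z|^2+f(z,\im w)\}$ be a connected strongly pseudoconvex hypersurface of class $C^5$, divided by a $C^1$ hypersurface into two open parts $\Sigma_+$ and $\Sigma_-$. If $f=0$ on $\Sigma_+$, and $\Sigma_-$ is real analytic and spherical, then $f\equiv0$.
\end{lemma}

\begin{proof}
A continuous function on $\Sigma$ that is CR on $\Sigma_-$ and zero on $\Sigma_+$ is CR on $\Sigma$. By Lewy extension and boundary uniqueness it vanishes identically. We use this fact repeatedly.

Let $L_j=\p_{z_j}+v_j\p_w$ be the tangent $(1,0)$ fields. By Levi nondegeneracy there is a frame $X_1,\dots,X_{n-1}$ of tangent $(0,1)$ fields with $X_iv_j=\delta_{ij}$. The fields $X_i$ and the functions $L_iv_j$ are of class $C^3$. On $\Sigma_+$ we have $v_j=2\ov z_j$ and $L_iv_j=0$.

Let $F$ be a local biholomorphism taking a piece of $\Sigma_-$ into $S$. The vectors $L_iF$ and $L_iL_jF$ are orthogonal to $F$, so
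\[
\det(L_1F,\dots,L_{n-1}F,L_iL_jF)=0.
\]
The product $L_1F\wedge\dots\wedge L_{n-1}F$ is affine in $v$. The vector $L_iL_jF-(L_iv_j)F_w$ is quadratic in $v$. The coefficient of $L_iv_j$ in the determinant is $\det F'\ne0$. Thus, locally on $\Sigma_-$, each $L_iv_j$ is a polynomial in $v$ of degree at most three with CR coefficients.

It follows that $X_aX_bX_cL_iv_j$ is CR on $\Sigma_-$, and hence zero on $\Sigma$. The same then follows in turn for $X_bX_cL_iv_j$, for $X_cL_iv_j$, and for $L_iv_j$. So $\ov v_j-2z_j$ is CR, and hence zero. Finally $L_j(\re w-|z|^2)=v_j/2-\ov z_j=0$. So the real function $f$ is CR, and hence zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cont}]
By Theorem \ref{hhl}, $K_\Omega$ satisfies \eqref{E} and $M$ is spherical. If $U^+$ denotes the local pseudoconvex side of $M$, then locally
\[
M^*=M\sm\bigl(\ov{M\cap\Omega}\cup\ov{U^+\sm\Omega}\bigr).
\]
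So $M^*$ is open and semianalytic, and it is nonempty. A semianalytic set of codimension two does not disconnect $M$. It therefore suffices to show that the frontier of $M^*$ in $M$ has dimension at most $2n-3$.

Suppose not. Then the frontier contains a real analytic hypersurface $Z$ of $M$, with $M^*$ occupying at least one side $M_+$ of it. We work near a generic point $q\in Z$. There $Z$ is not tangent to the contact distribution. So we may choose coordinates in which $q=0$ and
\[
M=\{y=0\},\qquad Z=\{x=y=0\},\qquad M_+=\{y=0,\ x>0\},
\]
where $y=\re w-|z|^2$, and $x=\re z_1+O(|z|^2+|\im w|)$ is a real analytic function of $(z,\im w)$. Complete $(x,y)$ to a real coordinate system by functions $u$ of $(z,\im w)$.

We use Puiseux's theorem with parameters \cite{Pa}. In a small coordinate box $U$ around the generic point $q$, the set $\p\Omega$ consists of $Z$ and finitely many disjoint walls. Each wall has the form
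\[
\{y=f(u,x),\ \pm x>0\}\qquad\text{or}\qquad\{x=f(u,y),\ \pm y>0\}.
\]
Here either $f\equiv0$ or
\begin{equation}\label{puis}
f(u,t)=|t|^k\,a(u,|t|^{1/l}),
\end{equation}
where $k\ge1$ is rational, $l$ is a positive integer, and $a$ is analytic with $a(0)\ne0$. One of the walls is $M_+$. Let $D$ be the sector adjacent to $M_+$ on the side $y>0$, and let $M_-$ be its other wall. Then $D$ is a connected component of $\Omega\cap U$.

Dilate $D$ by $(z,w)\mapsto(z/\lambda,w/\lambda^2)$ and let $\lambda\to0$. In the limit $x=\re z_1$. Each wall tends to a set given in the $(x,y)$-plane by a half-parabola $\{y=bx^2,\ \pm x>0\}$, with $b\in\mathbb R$, or by a ray $\{x=0,\ \pm y>0\}$. The dilates of $D$ tend to the open sector $\mathcal D$ between the two limiting walls.

The sector $\mathcal D$ is not empty. Otherwise $M_-$ would be a graph over $x>0$ with $k>2$, and $D$ would lie on its strongly pseudoconcave side. Further, $\mathcal D$ consists of the points that have a neighborhood contained in the dilates for all small $\lambda$. Hence $\mathcal D$ is pseudoconvex.

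After the substitution $w\mapsto w+z_1^2$, the slice $\mathcal D\cap\{z''=0\}$ is a tube. Its base lies in the $(x,s)$-plane, where $s=y+2x^2$, and is convex by Bochner's tube theorem. One wall of the base is $\{s=2x^2,\ x>0\}$. By convexity, the other is either $\{x=0,\ s>0\}$ or $\{s=2cx^2,\ x<0\}$ with $c\ge0$. After rescaling $z_1$, we thus have $\mathcal D=T_c$ for some $c\in[0,\infty]$. Lemmas \ref{scale} and \ref{tube} give $c=1$.

Consequently $D=\{y>f\}$, where $f=0$ for $x\ge0$, while for $x<0$ either $f\equiv0$ or \eqref{puis} holds with $k>2$. We exclude the second alternative.

If $k\le5$, then Theorem \ref{var} applies, with $f_0=a(0)\max(-\re z_1,0)^k$. This contradicts Corollary \ref{flat}.

If $k>5$, then $f$ is of class $C^5$, and $M_-$ is strongly pseudoconvex near $q$. Being pseudoconvex, $\Omega$ does not occupy the concave side of $M_-$. So $M_-$ is spherical by Theorem \ref{hhl}, and this contradicts Lemma \ref{five}.

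Hence $f\equiv0$ and $q\in M^*$, contrary to the choice of $Z$.
\end{proof}

\section{Proof of Theorem \ref{main}, Theorem 1.1$'$ and Corollary \ref{cor}}

We first show that a pseudoconvex subdomain that fills out almost all of the boundary fills out almost all of the interior.

\begin{lemma}\label{thin}
Let $V\subset D$ be bounded semianalytic open sets in $\CC^n$, with $V$ pseudoconvex, and put $E=D\sm V$. If $\dim_{\mathbb R}(\ov E\cap\p D)\le2n-3$, then $E$ is a possibly empty complex analytic hypersurface of $D$.
\end{lemma}

\begin{proof}
For almost every complex affine two-plane $L$, the set $\gamma=\ov E\cap\p D\cap L$ is a finite union of $C^1$ arcs and points. Since $V\cap L$ is pseudoconvex, polynomials satisfy the local maximum modulus principle on $E\cap L$ \cite{Sl}. So $E\cap L$ lies in the polynomial hull $\widehat\gamma$. By Stolzenberg's theorem \cite{St}, $\widehat\gamma\sm\gamma$ is empty or a complex curve. Hence $\dim_{\mathbb R}E\le2n-2$.

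Near any point of $E$, a generic linear projection to $\CC^{n-1}$ is therefore proper on $E$, with finite generic fibers. By the Hartogs--Oka theorem \cite[Chapter 4]{Ni}, a pseudoconcave set with this property is an analytic hypersurface.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Removing a proper analytic subset does not change the Bergman space. This gives the ``if'' part. Assume now that $\Omega$ is Bergman--Einstein, so that Theorem \ref{hhl} applies.

\smallskip
\noindent\textbf{Case (b).}
Let $\Sigma$ be the connected compact real analytic hypersurface containing the germ of $\p\Omega$ at $p$, and let $D$ be the bounded domain that it encloses. By \cite{DF}, $\Sigma$ contains no complex curves. By \cite[Theorem 1.4]{MZ}, each point of $\Sigma$ then has a neighborhood to which all germs of holomorphic maps sending $\Sigma$ into $S$, at nearby points, extend meromorphically.

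So the local equivalence with $S$ at $p$ continues meromorphically along $\Sigma$. Its polar and critical sets meet $\Sigma$ in dimension at most $2n-3$. Thus the strongly pseudoconvex part $M$ of $\Sigma$ is connected, and $\dim(\Sigma\sm M)\le2n-3$. Its pseudoconvex side is $D$, as one sees at a point farthest from the origin. Hence $D$ is pseudoconvex.

Theorem \ref{cont} gives $\Sigma\subset\p\Omega$, and so $\Omega\subset D$. By the same theorem and Lemma \ref{thin}, $D\sm\Omega$ is a possibly empty analytic hypersurface. Therefore $D$ is Bergman--Einstein, and it is biholomorphic to $\BB$ by \cite[Theorem 1.1]{HHL}.

\smallskip
\noindent\textbf{Case (a).}
As in \cite[\S\S4--5]{HHL}, we use the algebraicity of the map into the sphere and study its branching at generic boundary points.

\emph{Step 1. The algebraic covering.}
After moving $p$, we may assume that $\p\Omega$ is a real algebraic hypersurface near $p$. The local biholomorphism $F$ taking it into $S$ is algebraic, by Webster's theorem \cite{We}. Let $\mathbb K$ be the Galois closure of $\CC(z,F)$ over $\CC(z)$, with group $\mathcal G$. Let $X$ be the normalization in $\mathbb K$ of the target space of $F$. Thus $F:X\to\CC^n$ is a finite morphism.

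There are an algebraic hypersurface $A\subset\CC^n$ and a Zariski open set $Y\subset X$ with two properties. First, the coordinates $z$ define an unbranched Galois covering $\pi:Y\to\CC^n\sm A$ with group $\mathcal G$. Second, $F$ is locally biholomorphic on $Y$. Choose an algebraic hypersurface $\Delta\supset F(X\sm Y)$. Moving $p$ again, we may assume that the original germ corresponds to a point $\tilde p\in Y\sm F^{-1}(\Delta)$.

Let $\widetilde\Omega$ and $W$ be the connected components of $\pi^{-1}(\Omega\sm A)$ and of $F^{-1}(\BB\sm\Delta)$, respectively, that are adjacent to $\tilde p$. Let $\Sigma$ be the boundary of $W$ in $X\sm F^{-1}(\Delta)$. Then $W\to\BB\sm\Delta$ and $\Sigma\to S\sm\Delta$ are finite coverings of the same degree.

The manifold $\Sigma$ is connected. To see this, take a component $\Sigma_1$, of degree $d$, and a regular function $g$ on $X$ that separates the generic fiber of $F$. The coefficients of
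\[
\prod_{x\in\Sigma_1,\ F(x)=\zeta}(T-g(x))
\]
are bounded CR functions on $S\sm\Delta$. Since $S\cap\Delta$ has codimension at least two in $S$, they are CR on $S$, and so they extend holomorphically to $\BB$. By boundary uniqueness, $g$ satisfies the resulting equation on all of $W$. So $W$ has degree at most $d$, and $\Sigma=\Sigma_1$.

\emph{Step 2. The sets $\widetilde\Omega$ and $W$ agree up to hypersurfaces.}
Apply Theorem \ref{cont} to $M=\Sigma$, immersed by $\pi$. Since $M^*$ is connected, the pseudoconvex sides at its points all lie in $\widetilde\Omega$. Hence $\Sigma\subset\p\widetilde\Omega$, and the connected set $\widetilde\Omega\sm F^{-1}(\Delta)$ is contained in $W$.

Let $V$ be the set of points of $\BB\sm\Delta$ whose whole fiber in $W$ lies in $\widetilde\Omega$. It is open, semialgebraic, and locally pseudoconvex in the Stein manifold $\BB\sm\Delta$. So it is pseudoconvex. The closure of $\BB\sm V$ meets $S$ inside $\Delta\cup F(M\sm M^*)$. By Lemma \ref{thin}, $\BB\sm V$ is an analytic hypersurface. Being semialgebraic, it lies in an algebraic hypersurface. Enlarging $\Delta$, we obtain
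\[
W=\widetilde\Omega\sm F^{-1}(\Delta).
\]

Let $\mathcal G_0\subset\mathcal G$ be the stabilizer of $\widetilde\Omega$, so that $\widetilde\Omega/\mathcal G_0=\Omega\sm A$. Each $g\in\mathcal G_0$ maps generic points of $\Sigma$ to $\Sigma$. By the Poincar\'e--Alexander theorem \cite{Al}, $F\circ g=\varrho(g)\circ F$ with $\varrho(g)\in\operatorname{Aut}(\BB)$. The finite group $\Gamma=\varrho(\mathcal G_0)$ has a fixed point in $\BB$. So we may assume that $\Gamma\subset U(n)$ and, enlarging $\Delta$ again, that $\Delta$ is $\Gamma$-invariant.

Put $W'=W/\ker\varrho$. Then $F:W'\to\BB\sm\Delta$ is a finite connected covering, and $\Gamma$ acts freely and equivariantly on $W'$. The quotient $\Omega'=W'/\Gamma$ is obtained from $\Omega\sm A$ by removing an analytic hypersurface. In particular, $\Omega'$ is pseudoconvex and $K_{\Omega'}$ satisfies \eqref{E}.

\emph{Step 3. There is no branching.}
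Let $Z$ be an irreducible component of $\Delta\cap\BB$. By the maximum principle, an algebraic set containing $\ov Z\cap S$ contains $Z$. So there is a regular point $q$ of $\Delta$ in $\ov Z\cap S$ whose stabilizer $\Gamma_q$ fixes $Z$ pointwise. Near $q$, the boundary of $Z$ in $\Delta$ separates $Z$ from the nonempty set $\Delta\sm\ov\BB$. Move $q$ to a nearby point where this boundary is a smooth real hypersurface of $\Delta$. Hopf's lemma then shows that $\Delta$ is transversal to $S$ at $q$.

Pass to the model $\{\re w>|z|^2\}$ of the ball in such a way that $q=0$ and
\[
Z=\{z_1=b(z'',w)\},\qquad b=O(|z''|^2+|w|^2).
\]
If $\Gamma_q$ is nontrivial, then $b=0$ and $\Gamma_q$ rotates $z_1$. A component of $W'$ over a small invariant neighborhood of $q$ is a cyclic covering $t^e=z_1-b$, with $t\ne0$. Its stabilizer in $\Gamma_q$ is cyclic, of order $r$ say. A generator acts by $t\mapsto\omega t$, where $\omega^r=1$ and $\omega^e$ has order $r$. Thus $\gcd(e,r)=1$.

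The quotient of this component by its stabilizer embeds in $\Omega'$. In the coordinates $\xi=t^r$, $z''$, $w$, it is given near $0$ by $\xi\ne0$ and
\[
\re w>|\xi^e+b|^2+|z''|^2\quad(r=1),\qquad\re w>|\xi|^{2e/r}+|z''|^2\quad(r>1).
\]
Its intersections with small compact neighborhoods of $0$ are closed in $\Omega'$. Dilate with weights $r/e$, $1$, $2$ for $\xi$, $z''$, $w$. The limit is $D_{e/r}$. Lemmas \ref{scale} and \ref{egg} give $e=r$, and hence $e=1$.

So a small loop around $Z$ has trivial monodromy. As $Z$ varies, these loops normally generate $\pi_1(\BB\sm\Delta)$. Therefore $W'=\BB\sm\Delta$.

\emph{Step 4. Conclusion.}
We now have $\Omega'=(\BB\sm\Delta)/\Gamma$, so $K_\Gamma$ satisfies \eqref{E}. By Lemma \ref{quot}, $\Gamma$ is trivial, and $F:\Omega'\to\BB\sm\Delta$ is biholomorphic. Being bounded, $F$ extends to a holomorphic map $\Omega\to\BB$, and on the diagonal
\[
K_\Omega=|\det F'|^2\,K_\BB\circ F.
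\]
Thus $\Omega^*=\{\det F'\ne0\}$. On this Stein manifold $F$ is locally biholomorphic, and it is injective on a dense open subset. So it is injective. Its image is pseudoconvex and contains $\BB\sm\Delta$. By Hartogs' theorem, $E=\BB\sm F(\Omega^*)$ is a union of irreducible components of $\Delta\cap\BB$. This proves Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem 1.1$'$]
Einstein metrics have constant scalar curvature, and metrics of constant scalar curvature are extremal. By \cite[Theorem 1.5]{EG}, an extremal Bergman metric on a possibly unbounded pseudoconvex domain with a strongly pseudoconvex boundary point is Einstein.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (1) follows from Theorem \ref{main}, since the Bergman metric of $\BB\sm E$ is incomplete when $E\ne\emptyset$.

In part (2), the domain $\Omega$ is bounded, pseudoconvex and semianalytic. Its boundary has a stratum of dimension $2n-1$. This stratum is open in one of the given boundaries, so it contains strongly pseudoconvex points. Thus case (b) applies. If $\Omega$ is Bergman--Einstein, that proof gives $\Omega=D\sm E$, with $D$ biholomorphic to $\BB$ and $E$ an analytic hypersurface. Since $E\subset\p\Omega$, and $\p\Omega$ contains no complex curves \cite{DF}, the set $E$ is empty.
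\end{proof}

\end{document}
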